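# A short proof of the classification of generalized Kähler almost abelian Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fino and Paradiso classified the six-dimensional almost abelian Lie groups that carry a left-invariant generalized Kähler structure but no left-invariant Kähler structure, and showed that all such structures are split. We give a short proof from the definitions. Their Poisson-geometric argument and case analysis are replaced by a sum of two squares and a parity count of eigenspaces. The proof works in every dimension, describes every structure with non-zero torsion, and decides when non-split ones exist.

## 1. Introduction

Left-invariant structures on a Lie group are structures on its Lie algebra $\mathfrak g$, so we work on $\mathfrak g$. It is *almost abelian* if it has an abelian ideal of codimension one. For an inner product $\langle\cdot,\cdot\rangle$ and an orthogonal integrable complex structure $J$, put
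$$\omega=\langle J\cdot,\cdot\rangle,\qquad H=d\omega(J\cdot,J\cdot,J\cdot).$$
The *torsion* $H$ is $d^c\omega$, up to a conventional sign. It is unchanged when $J$ is replaced by $-J$. The structure is *Kähler* if $H=0$ and *SKT* if $dH=0$.

As in [FP], we use Gualtieri's bi-Hermitian description [G]. A *generalized Kähler structure* is an inner product together with two orthogonal integrable complex structures $J_\pm$ such that
$$H_++H_-=0,\qquad dH_\pm=0.$$
It is *split* if $J_+J_-=J_-J_+$.

The main theorem of [FP] is the following. Lie algebras are written as $(df^1,\dots,df^6)$, with $f^{ij}=f^i\wedge f^j$.

**Theorem 1** (Fino–Paradiso [FP, Theorems 5.1 and 5.2]). *A six-dimensional almost abelian Lie algebra admits a generalized Kähler structure but no Kähler structure if and only if it is isomorphic to one of the following, where $p\ne0$:*

1. $\mathfrak k_{17}^{-1/2}=(f^{16},-\frac12f^{26},-\frac12f^{36},0,0,0)$;
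2. $\mathfrak k_{19}^{p,-p/2}=(pf^{16},-\frac p2f^{26}+f^{36},-f^{26}-\frac p2f^{36},0,0,0)$;
3. $\mathfrak k_{8}^{p,-p/2,0}=(pf^{16},-\frac p2f^{26},-\frac p2f^{36},f^{56},-f^{46},0)$;
4. $\mathfrak k_{11}^{p,-p/2,0,s}=(pf^{16},-\frac p2f^{26}+f^{36},-f^{26}-\frac p2f^{36},sf^{56},-sf^{46},0)$, $s\neq0$;
5. $\mathfrak k_{1}^{-1/2,-1/2}=(f^{16},-\frac12f^{26},-\frac12f^{36},-\frac12f^{46},-\frac12f^{56},0)$;
6. $\mathfrak k_{8}^{p,-p/2,-p/2}=(pf^{16},-\frac p2f^{26},-\frac p2f^{36},-\frac p2f^{46}+f^{56},-f^{46}-\frac p2f^{56},0)$;
7. $\mathfrak k_{11}^{p,-p/2,-p/2,s}=(pf^{16},-\frac p2f^{26}+f^{36},-f^{26}-\frac p2f^{36},-\frac p2f^{46}+sf^{56},-sf^{46}-\frac p2f^{56},0)$, $0<|s|\le1$.

*Every generalized Kähler structure on these algebras is split. Exactly those in items 1–4 are unimodular.*

In the arXiv version of [FP], item 4 is printed with the extra restriction $|s|\le1$. This is a slip, explained in Remark 5.

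We prove a statement valid in all dimensions. For $1\le k\le n-1$ and $b\in\mathbb R^{n-1}$, let $\mathfrak g(k;b)=\mathbb Re\ltimes(\mathbb Ru\oplus\mathbb C^{n-1})$, where $e$ acts on the abelian ideal by
$$\operatorname{diag}\big(1;\ -\tfrac12+ib_1,\dots,-\tfrac12+ib_k,\ ib_{k+1},\dots,ib_{n-1}\big).\tag{1}$$

**Theorem 2.**

*(i) An almost abelian Lie algebra of dimension $2n$ admits a generalized Kähler structure with non-zero torsion if and only if it is isomorphic to some $\mathfrak g(k;b)$.*

*(ii) The algebra $\mathfrak g(k;b)$ admits no Kähler structure. It is unimodular if and only if $k=1$.*

*(iii) It admits a non-split generalized Kähler structure if and only if $|b_l|=|b_m|$ for some $k<l<m\le n-1$.*

### Previous work

The theory of a single Hermitian structure on an almost abelian Lie algebra is well understood. The integrability criterion is due to Lauret and Rodríguez-Valencia [LR]. The SKT criterion is due to Arroyo and Lafuente [AL], and Freibert and Swann [FS] gave a short proof of it; see also Mainenti and Moroianu [MM].

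For a pair $J_\pm$ fixed in advance, Arroyo and Lafuente [AL, §4] showed that the generalized Kähler condition amounts to the SKT condition together with $v=0$, in the notation of Section 2. This supplies the examples in Theorem 1, among them the earlier one of Fino and Tomassini [FT]. Non-split examples in dimensions $2n\ge8$ appear in [FP2, Theorem 8.4]; see also [BF].

The difficulty in Theorem 1 is to control an *arbitrary* second complex structure. The proof in [FP] proceeds as follows.

- It lists the 26 non-nilpotent families with a complex structure, and then the SKT ones.
- It classifies the SKT algebras with a holomorphic Poisson structure, in order to apply Hitchin's theorem [H] on $[J_+,J_-]$.
- It excludes one remaining algebra, $\mathfrak k_{23}^0$, by writing $J_-$ as a generic skew-symmetric matrix and eliminating its entries from the Nijenhuis and torsion equations.
- It excludes the nilpotent algebras by Cavalcanti's theorem [C].

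The results of [ABDGH], [FS] and [MM] shorten the first step. I know of no earlier replacement for the others. The recent papers [MM] and [PMCM] refer to [FP] for the generalized Kähler case.

### What is new

The new argument is the proof of Proposition 4. It shows that, when the torsion is non-zero, $J_+$ and $J_-$ agree up to sign on the normal to the abelian ideal. This makes all four steps above unnecessary. To my knowledge, the resulting normal form and the necessity statements in Theorem 2(i) and (iii) are new in dimensions greater than six.

Lemma 3 is known, and we include its proof. No cited result is used in any proof below.

## 2. One Hermitian structure

Let $\mathfrak h\subset\mathfrak g$ be an abelian ideal of codimension one. Fix an inner product and use it to identify vectors with 1-forms. Let $e$ be a unit normal to $\mathfrak h$ and put $B=\operatorname{ad}_e$. Then $Be=0$, $B\mathfrak g\subset\mathfrak h$, and
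$$[x,y]=\langle e,x\rangle By-\langle e,y\rangle Bx.$$
A different inner product only multiplies $B|_{\mathfrak h}$ by a non-zero constant, because the new normal lies in $ce+\mathfrak h$ for some $c\neq0$.

For a form $\alpha$, put $D\alpha(x_1,\dots,x_r)=\sum_j\alpha(x_1,\dots,Bx_j,\dots,x_r)$. Then
$$d\alpha=-e\wedge D\alpha,\tag{2}$$
since both sides are antiderivations and they agree on 1-forms.

Let $J$ be an orthogonal almost complex structure. Put
$$u=Je,\qquad W=\{e,u\}^\perp=\mathfrak h\cap J\mathfrak h,$$
so that $\mathfrak h=\mathbb Ru\oplus W$. Write
$$Bu=au+v,\qquad a\in\mathbb R,\quad v\in W.$$

**Lemma 3.** *(a) $J$ is integrable if and only if $BW\subset W$ and $A=B|_W$ commutes with $J|_W$.*

*Assume this holds. Write $A=S+R$ with $S$ symmetric and $R$ skew-symmetric; both commute with $J|_W$. Let $\sigma$ be the 2-form $2\langle JS\cdot,\cdot\rangle$ on $W$, extended to $\mathfrak g$ by $\iota_e\sigma=\iota_u\sigma=0$. Then:*

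*(b) $H=u\wedge(e\wedge v+\sigma)$. In particular, $H=0$ if and only if $v=0$ and $S=0$.*

*(c) $dH=0$ if and only if $[S,R]=0$ and every eigenvalue of $S$ is $0$ or $-a/2$.*

*Proof.* (a) The Nijenhuis tensor $N(x,y)=[Jx,Jy]-J[Jx,y]-J[x,Jy]-[x,y]$ is skew, vanishes on $W\times W$, and satisfies $N(Jx,y)=-JN(x,y)$. So $N=0$ if and only if
$$N(e,w)=-JBJw-Bw$$
vanishes for all $w\in W$. This says that $BJw=JBw$, and it forces $Bw\in\mathfrak h\cap J\mathfrak h=W$.

(b) For $w,w'\in W$ we have
$$D\omega(u,w)=\langle Jv,w\rangle,\qquad D\omega(w,w')=\langle J(A+A^t)w,w'\rangle=\sigma(w,w').$$
By (2), $d\omega=-e\wedge(u\wedge Jv+\sigma)$. Pullback by $J$ sends the forms $e,u,Jv,\sigma$ to $-u,e,v,\sigma$ respectively. This gives the formula for $H$.

(c) The 1-forms $e$ and $u$ satisfy $De=0$ and $Du=au$. By (2) and (b),
$$dH=-e\wedge u\wedge(a\sigma+D\sigma).$$
On $W$, the form $a\sigma+D\sigma$ equals $2\langle J(aS+SA+A^tS)\cdot,\cdot\rangle$. Hence $dH=0$ if and only if
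$$aS+2S^2+[S,R]=0.\tag{3}$$
The conditions in (c) clearly imply (3). For the converse we argue as in [FS]. If $Sw=\lambda w$ with $w\ne0$, then $\langle[S,R]w,w\rangle=0$, so (3) gives $a\lambda+2\lambda^2=0$. Thus $aS+2S^2=0$, and then $[S,R]=0$. ∎

## 3. Two Hermitian structures

**Proposition 4.** *Two orthogonal almost complex structures $J_\pm$ form a generalized Kähler structure with non-zero torsion if and only if, after possibly replacing $J_-$ by $-J_-$, the following hold.*

- *$J_+e=J_-e=:u$, and $Bu=au$ with $a\neq0$.*
- *There is an orthogonal splitting $\mathfrak h=\mathbb Ru\oplus E\oplus F$ with $E\ne0$, where $E$ and $F$ are invariant under $B$, $J_+$ and $J_-$.*
- *The operators $B|_E+\frac a2$ and $B|_F$ are skew-symmetric and commute with $J_\pm$.*
- *$J_-=-J_+$ on $E$.*

*Proof.* Suppose the pair is generalized Kähler with non-zero torsion. Give the objects of Section 2 a subscript $\pm$. The vector $e$ and the operator $B$ are the same for both structures.

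**Step 1: $v_+=v_-=0$.** By Lemma 3(b), $\iota_eH_\pm=-u_\pm\wedge v_\pm$. Therefore
$$u_+\wedge v_++u_-\wedge v_-=0.$$
Apply to this equation the linear functional $\beta$ on $\Lambda^2\mathfrak g$ defined by
$$\beta(x\wedge y)=\langle Bx,y\rangle-\langle x,By\rangle.$$
Since $Bu_\pm=a_\pm u_\pm+v_\pm$ and $Bv_\pm\in W_\pm$, we have $\beta(u_\pm\wedge v_\pm)=|v_\pm|^2$. Hence
$$|v_+|^2+|v_-|^2=0.$$

**Step 2: $u_-=\pm u_+$.** Now $H_\pm=u_\pm\wedge\sigma_\pm$ is non-zero, so $S_\pm\ne0$. By Lemma 3(c), $a_\pm\neq0$ and $a_\pm$ is not an eigenvalue of $S_\pm$.

Let $P$ be the symmetric part of $B|_{\mathfrak h}$. By Step 1, for each sign,
$$P=a_\pm\oplus S_\pm\quad\text{on}\quad\mathbb Ru_\pm\oplus W_\pm.$$
The eigenspaces of $S_\pm$ are $J_\pm$-invariant, so they have even dimension. Thus $P$ has exactly one odd-dimensional eigenspace, and it equals both $\mathbb Ru_+$ and $\mathbb Ru_-$.

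**Step 3.** Changing the sign of $J_-$ if necessary, we have $u_+=u_-=u$. Then $W,a,S,R$ are the same for both structures, and
$$H_++H_-=u\wedge(\sigma_++\sigma_-).$$
This vanishes if and only if $(J_++J_-)S=0$. Put $E=\operatorname{im}S$ and $F=\ker S\subset W$. By Lemma 3(c), $S=-a/2$ on $E$, and $R$ preserves $E$ and $F$. This proves the four conditions.

Conversely, assume the four conditions. By Lemma 3, both $J_\pm$ are integrable and their torsion forms are closed and non-zero. They are opposite because $(J_++J_-)S=0$. ∎

## 4. Proofs of the theorems

*Proof of Theorem 2.* (i) Given such a structure, apply Proposition 4. Diagonalize the skew-Hermitian operators $B|_E+\frac a2$ and $B|_F$ on the complex spaces $(E,J_+)$ and $(F,J_+)$. Then $e/a$ acts on $\mathfrak h$ by a matrix of the form (1), with $2k=\dim E$.

Conversely, on $\mathfrak g(k;b)$ take the standard inner product and
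$$J_\pm e=u,\qquad J_\pm=\pm i\ \text{ on }\mathbb C^{n-1}.\tag{4}$$
This pair satisfies the conditions of Proposition 4.

(ii) For a Kähler structure, Lemma 3(b) gives $B|_{\mathfrak h}=a\oplus R$. This operator has at most one eigenvalue off the imaginary axis, counted with multiplicity. A non-zero multiple of (1), viewed as a real operator, has $2k+1\ge3$ such eigenvalues. So there is no Kähler structure. The real trace of (1) is $1-k$, which gives the second claim.

(iii) Take any generalized Kähler structure on $\mathfrak g(k;b)$. Its torsion is non-zero by (ii), so Proposition 4 applies. In particular $J_+$ and $J_-$ commute on $F^\perp$. The eigenvalues of $B|_F$ are exactly the eigenvalues of $B|_{\mathfrak h}$ on the imaginary axis. They are $\pm icb_l$ for $l>k$, with some $c\ne0$.

Suppose the numbers $|b_l|$, $l>k$, are distinct. Then the eigenspaces of the symmetric operator $(B|_F)^2$ are planes, and $J_\pm$ preserve them. A Euclidean plane has only two orthogonal complex structures, and they are opposite. So $J_+$ and $J_-$ commute on $F$ too.

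Suppose instead that $|b_l|=|b_m|$ with $k<l<m$. Conjugating a coordinate, we may assume $b_l=b_m$. Identify the corresponding $\mathbb C^2$ with the quaternions, so that $B$ is left multiplication by $b_l\mathbf i$. On this summand, change (4) by taking $J_+$ and $J_-$ to be right multiplication by $\mathbf i$ and $\mathbf j$. They commute with $B$ but not with each other. By Proposition 4, this is a non-split generalized Kähler structure. ∎

*Proof of Theorem 1.* If $\mathfrak g$ has no Kähler structure, then every generalized Kähler structure on it has non-zero torsion. By Theorem 2(i) and (ii), the algebras in question are therefore exactly the $\mathfrak g(k;b_1,b_2)$ with $k\in\{1,2\}$, and the unimodular ones are those with $k=1$. At most one index exceeds $k$, so by Theorem 2(iii) all their generalized Kähler structures are split.

It remains to match names. If $M$ is the matrix of $\operatorname{ad}_{f_6}$ on $\operatorname{span}(f_1,\dots,f_5)$, then $df^i=\sum_jM_{ij}f^{j6}$. Dividing $M$ by $M_{11}$, we read off:

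| item | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $k$ | 1 | 1 | 1 | 1 | 2 | 2 | 2 |
| $b_1$ | $0$ | $1/p$ | $0$ | $1/p$ | $0$ | $0$ | $1/p$ |
| $b_2$ | $0$ | $0$ | $1/p$ | $s/p$ | $0$ | $1/p$ | $s/p$ |

The signs of $b_1,b_2$ do not affect the isomorphism class, and for $k=2$ neither does their order. So the table covers all $(k;b_1,b_2)$. ∎

**Remark 5.** In item 4, the non-zero eigenvalues of any non-nilpotent $\operatorname{ad}_x$ are a common real multiple of $p,\ -\frac p2\pm i,\ \pm is$. Hence $|s|$ is an isomorphism invariant. No other item has both a non-zero imaginary eigenvalue and an eigenvalue that is neither real nor imaginary. So the algebras with $|s|>1$ cannot be omitted. They do appear in the list of complex structures in [FP, Theorem 3.2].

## 5. Complement: the complex and SKT lists

The proof above does not need the classifications of complex and SKT algebras in [FP, Theorems 3.2 and 3.8]. For completeness, we recover them from Lemma 3 in compact form. Versions in all dimensions are in [ABDGH], [FS] and [MM].

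For $a\in\mathbb R$, let $C_m(a)$ be the real Jordan block of size $m$. For $\lambda\in\mathbb C$, let $[\lambda]_m$ be the complex Jordan block of size $m$, viewed as a real operator on $\mathbb R^{2m}$.

**Proposition 6.** *A six-dimensional almost abelian Lie algebra admits a complex structure if and only if $B|_{\mathfrak h}$ is conjugate to one of the following.*

| type | $B$ on $\mathfrak h$ | families $\mathfrak k_j$ of [FP] |
|---|---|---|
| I | $C_1(a)\oplus[\lambda]_1\oplus[\mu]_1$ | 1–3, 8, 9, 11, 13–15, 17–20, 22, 25 |
| II | $C_1(a)\oplus[\lambda]_2$ | 6, 12, 24, 26 |
| III | $C_2(a)\oplus C_1(a)\oplus[\mu]_1$ | 4, 5, 10, 16, 21, 23 |
| IV | $C_3(a)\oplus C_2(a)$ | 7 |

*It admits an SKT structure if and only if it has type I with $\operatorname{Re}\lambda,\operatorname{Re}\mu\in\{0,-a/2\}$, or type III with $a=\operatorname{Re}\mu=0$. It admits a Kähler structure if and only if it has type I with $\operatorname{Re}\lambda=\operatorname{Re}\mu=0$.*

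*Proof.* All these conditions are invariant under rescaling $B$, and every complex structure has a compatible inner product. By Lemma 3(a), we must list the conjugacy classes given by arbitrary $a\in\mathbb R$, $v\in\mathbb C^2$ and $A\in\mathfrak{gl}_2(\mathbb C)$. Put $T=A-a$. Replacing the basis vector $u$ by $u+w$, with $w\in W$, changes $v$ to $v+Tw$.

- If $v\in\operatorname{im}T$, make $v=0$. The Jordan form of $A$ gives type I or II.
- If $v\notin\operatorname{im}T$ and $A$ is diagonalizable, arrange that $0\ne v\in\ker T$. The Jordan chain $u,v$, the vector $Jv$ and a complementary complex eigenline of $A$ give type III.
- If $v\notin\operatorname{im}T$ and $A$ is not diagonalizable, then $\operatorname{im}T=\ker T$. The chains $u,v,Tv$ and $Jv,JTv$ give type IV.

Every listed matrix arises in this way. By Lemma 3(c), the SKT condition says that $A$ is unitarily diagonalizable and its eigenvalues have real parts in $\{0,-a/2\}$. In that case $T$ is invertible unless $a=0$, which gives the SKT statement. The Kähler statement follows from Lemma 3(b). ∎

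The families of [FP] are the non-nilpotent cases, rescaled and sorted by which eigenvalues are zero, real or largest. The two SKT algebras of type III are $\mathfrak k_{23}^0$ and the sum of the three-dimensional Heisenberg algebra with $\mathbb R^3$. Every SKT structure on either has $v\ne0$, so Step 1 of Proposition 4 excludes both at once.

## References

Theorem numbers refer to the arXiv versions.

[ABDGH] R. M. Arroyo, M. L. Barberis, V. S. Díaz, Y. Godoy, I. Hernández, *Classification of almost abelian Lie groups admitting left-invariant complex or symplectic structures*, J. Geom. Anal. 35 (2025); arXiv:2406.06819.

[AL] R. M. Arroyo, R. A. Lafuente, *The long-time behavior of the homogeneous pluriclosed flow*, Proc. London Math. Soc. 119 (2019); arXiv:1712.02075.

[BF] B. Brienza, A. Fino, *Generalized Kähler manifolds via mapping tori*, arXiv:2305.11075.

[C] G. R. Cavalcanti, *Formality in generalized Kähler geometry*, Topology Appl. 154 (2007); arXiv:math/0603596.

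[FP] A. Fino, F. Paradiso, *Generalized Kähler almost abelian Lie groups*, Ann. Mat. Pura Appl. 200 (2021); arXiv:2008.00458.

[FP2] A. Fino, F. Paradiso, *Hermitian structures on a class of almost nilpotent solvmanifolds*, arXiv:2112.11960.

[FS] M. Freibert, A. Swann, *Two-step solvable SKT shears*, Math. Z. 299 (2021); arXiv:2011.04331.

[FT] A. Fino, A. Tomassini, *Non-Kähler solvmanifolds with generalized Kähler structure*, J. Symplectic Geom. 7 (2009), no. 2, 1–14.

[G] M. Gualtieri, *Generalized Kähler geometry*, Comm. Math. Phys. 331 (2014), 297–331.

[H] N. Hitchin, *Instantons, Poisson structures and generalized Kähler geometry*, Comm. Math. Phys. 265 (2006), 131–164.

[LR] J. Lauret, E. A. Rodríguez-Valencia, *On the Chern–Ricci flow and its solitons for Lie groups*, Math. Nachr. 288 (2015), 1512–1526.

[MM] A. Mainenti, A. Moroianu, *Special structures on almost abelian solvmanifolds*, arXiv:2606.09583.

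[PMCM] M. de Andrade Pinto, L. Camponês do Brasil Maia, L. F. Cavenaghi, P. A. Muniz Martins, *On the generalized geometry of almost abelian solvmanifolds*, arXiv:2609.00254.
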